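# A short proof that Hodge numbers of threefolds are not derived invariants in characteristic 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addington and Bragg found derived equivalent Calabi–Yau threefolds over $\bar{\mathbf F}_3$ with different Hodge numbers, using computer algebra and moduli of sheaves. We prove their theorem, with exactly the same two Hodge diamonds, by hand and over any field of characteristic 3. Our threefolds are resolved quotients of the cube of an elliptic curve by two actions of $S_3$. The equivalence comes from Mukai's Fourier transform, and the Hodge numbers are read off from two $2\times2$ matrices.

## 1. Introduction

Write $h^{i,j}=\dim H^j(\Omega^i)$. We draw Hodge diamonds with $h^{0,0}$ at the bottom and $h^{3,0}$ at the left.

**Theorem 1.** *Let $k$ be a field of characteristic $3$. There are smooth projective threefolds $X$ and $M$ over $k$, with trivial canonical bundles and Hodge diamonds*

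$$
X:\ \begin{array}{ccccccc}
&&&1&&&\\
&&0&&0&&\\
&0&&7&&1&\\
1&&8&&8&&1\\
&1&&7&&0&\\
&&0&&0&&\\
&&&1&&&
\end{array}
\qquad\qquad
M:\ \begin{array}{ccccccc}
&&&1&&&\\
&&1&&1&&\\
&1&&7&&0&\\
1&&6&&6&&1\\
&0&&7&&1&\\
&&1&&1&&\\
&&&1&&&
\end{array}
$$

*and a $k$-linear exact equivalence $D^b(X)\cong D^b(M)$.*

For $k=\bar{\mathbf F}_3$ this is the main theorem of Addington and Bragg [1, Thm. 1.1].

### Previous work

Hodge numbers are derived invariants of threefolds in characteristic zero, by Popa and Schnell [13], and of surfaces in positive characteristic, by Antieau and Bragg [3]. Petrov [1, App. B] gave counterexamples in every positive characteristic, but in dimension at least 8.

The only earlier proof for threefolds that I know is the one in [1], which builds on work of Gross and Popescu [7], Bak [4] and Schnell [14]. It has three parts.

- $X$ is a small resolution of an intersection of two cubics in $\mathbf P^5$. Its smoothness and Hodge numbers are established with Macaulay2.
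- $M$ is a compactified relative Picard scheme of an abelian fibration with reducible fibres. Its smoothness and the equivalence come from the Bridgeland–Maciocia criterion.
- The Hodge numbers of $M$ are deduced from the Picard scheme of a birational model, which needs further machine computation, from Oda's theorem on Dieudonné modules, and from the Hochschild–Kostant–Rosenberg theorem of Antieau and Vezzosi.

### What is new

We use a different construction, which needs none of these tools. Both threefolds are explicit, and one calculation gives both diamonds. Beyond the standard cohomological formalism and basic facts on abelian varieties, the only input is Mumford's computation of the cohomology of the Poincaré bundle, stated in §3. The examples are defined over $\mathbf F_3$, whereas the equations in [1] use $\mathbf F_9$. We do not claim that our threefolds are isomorphic to those of [1].

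### The construction

Let $E$ be an elliptic curve over $k$ with a rational point $t$ of order 3. For example, take
$$E:\ \eta^2=\xi^3+(\xi+1)^2,\qquad t=(0,1).$$
The cubic on the right has discriminant $-23$, and the line $\eta=\xi+1$ meets $E$ three times at $t$.

Let $G=S_3=\langle r,s\mid r^3=s^2=1,\ srs=r^{-1}\rangle$ act on $E^3$ in two ways:

$$
\begin{array}{lll}
\text{for } X: & r(x,y,z)=(-x-y,\ x,\ z+t), & s(x,y,z)=(y,\ x,\ -z);\\[3pt]
\text{for } M: & r(x,y,z)=(-y,\ x-y,\ z+t), & s(x,y,z)=(y,\ x,\ -z).
\end{array}
$$

The relations are immediate. The integer matrices by which an element of $G$ acts on $(x,y)$ in the two cases are inverse transposes of each other.

In each case $\langle r\rangle$ acts freely, because it translates $z$. So $T=E^3/\langle r\rangle$ is a smooth projective threefold, on which $s$ induces an involution. Let $C\subset T$ be its fixed scheme, and put
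$$Y=(\operatorname{Bl}_C T)/\langle s\rangle .$$
**We define $X$ and $M$ to be the varieties $Y$ given by the first and second actions.**

The preimage of $C$ in $E^3$ is the disjoint union of the fixed schemes of $s$, $rs$ and $r^2s$, and $r$ permutes these cyclically. Hence, in both cases,
$$C\cong (E^3)^s=\{(x,x,z):2z=0\}\cong E\times E[2]. \tag{1}$$
Thus $C$ is geometrically a disjoint union of four elliptic curves.

### Credit for the ingredients

Using dual abelian fibrations is the idea of [4, 14, 1], and Petrov's fibrations, like ours, are isotrivial. Our quotients are a variant of the Kummer construction of Andreatta and Wiśniewski [2]. Over $\mathbf C$, quotients of tori by $S_3$ with $h^{1,1}=h^{2,1}=6$ appear in the physics literature [6, Table 3].

Combining an equivariant Fourier–Mukai transform with the McKay correspondence is the method of Ploog [12]. See also Magni [9], who discusses the standard lattice of $S_n$ and its dual in this setting. Proposition 2(c) below is the simplest case of the derived McKay correspondence [8, 5], and the generators used in its proof are those of Van den Bergh [15]. Since we work in characteristic 3, we prove the equivalences we need directly.

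### Conventions

We write $\varepsilon$ for the sign character of $G$ or of $\langle s\rangle$. *Even* and *odd* refer to the action of $s$, and $(-)^+$ denotes the even part. This is an exact functor, because 2 is invertible.

For a finite group $\Gamma$ acting on a smooth quasi-projective variety $Z$, let $D^b_\Gamma(Z)$ be the bounded derived category of equivariant coherent sheaves. In any characteristic, derived pullback, tensor product and proper pushforward are defined on these categories and commute with forgetting the action. Forgetting the action detects isomorphisms, so flat base change and the projection formula hold equivariantly. All our functors between derived categories are $k$-linear and exact.

## 2. Resolving an involution

**Proposition 2.** *Let $T$ be a smooth projective variety over a field of characteristic $\neq2$. Let $s$ be an involution of $T$ whose fixed scheme $C$ is smooth of pure codimension $2$. Put $\widetilde T=\operatorname{Bl}_CT$ and $Y=\widetilde T/\langle s\rangle$. Then:*

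*(a) $Y$ is smooth and projective.*

*(b) $h^{0,j}(Y)=\dim H^j(T,\mathcal O_T)^+$ and $h^{1,j}(Y)=\dim H^j(T,\Omega^1_T)^++h^{j-1}(C,\mathcal O_C)$.*

*(c) $D^b(Y)\cong D^b_{\langle s\rangle}(T)$.*

*Proof.* Let $b:\widetilde T\to T$ be the blow-up, $D$ its exceptional divisor, and $q:\widetilde T\to Y$ the quotient map. Write $q_*^+$ for the even part of $q_*$.

**(a)** The ideal of $C$ is locally generated by the odd functions $f-s^*f$. By Nakayama's lemma, $T$ is therefore covered by $s$-stable affine opens $U=\operatorname{Spec}R$ on which this ideal is generated by two odd functions $u,v$. (Away from $C$, take $u=v$ to be a unit.) Then $b^{-1}(U)$ is covered by the $s$-stable charts $\operatorname{Spec}R[v/u]$ and $\operatorname{Spec}R[u/v]$.

Consider $R'=R[v/u]$, and let $S=(R')^+$. The divisor $D$ is cut out by $u$. The ring $R'/uR'$ is generated by $R/(u,v)$ and the even element $v/u$, so $s$ acts trivially on $D$. Hence every odd element of $R'$ is divisible by $u$, and
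$$R'=S\oplus uS=S[u]/(u^2-w),\qquad\text{where } w=u^2\in S. \tag{2}$$
So $q$ is faithfully flat. Since $\widetilde T$ is smooth, so is $Y$. It is projective because it is a quotient of a projective variety by a finite group.

Before continuing, we record two facts about the inclusion $\gamma:\mathcal O_{\widetilde T}\to\mathcal O_{\widetilde T}(D)$:
$$\mathcal O_Y=q_*^+\mathcal O_{\widetilde T}\xrightarrow{\ \sim\ }q_*^+\mathcal O_{\widetilde T}(D), \tag{3}$$
$$\mathcal O_T=Rb_*\mathcal O_{\widetilde T}\xrightarrow{\ \sim\ }Rb_*\mathcal O_{\widetilde T}(D). \tag{4}$$
The first holds because the even part of $u^{-1}R'=u^{-1}S\oplus S$ is $S$. The second holds because $\operatorname{coker}\gamma=\mathcal O_D(D)$ has degree $-1$ on the fibres of the $\mathbf P^1$-bundle $D\to C$.

**(b)** The formula for $h^{0,j}$ follows from the equalities on the left of (3) and (4). Next, (2) gives
$$\Omega^1_{R'}=\big((R'\otimes_S\Omega^1_S)\oplus R'\,du\big)\big/R'(2u\,du-dw).$$
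Its even part is $(\Omega^1_S\oplus S\,u\,du)/S(2u\,du-dw)=\Omega^1_S$. Thus $H^j(Y,\Omega^1_Y)=H^j(\widetilde T,\Omega^1_{\widetilde T})^+$.

The module $\Omega^1_{R'/R}$ is generated by $d(v/u)$, which is killed by $u$. So $\Omega^1_{\widetilde T/T}$ equals its restriction $\Omega^1_{D/C}$ to $D$. We obtain an exact sequence
$$0\to b^*\Omega^1_T\to\Omega^1_{\widetilde T}\to\Omega^1_{D/C}\to0$$
and inclusions $b^*\Omega^1_T\subset\Omega^1_{\widetilde T}\subset (b^*\Omega^1_T)(D)$. By (4) and the projection formula, the composite inclusion is an isomorphism on cohomology. So the first inclusion is injective on cohomology, and we get exact sequences
$$0\to H^j(T,\Omega^1_T)\to H^j(\widetilde T,\Omega^1_{\widetilde T})\to H^j(D,\Omega^1_{D/C})\to0 .$$
The last term is $H^{j-1}(C,\mathcal O_C)$, since $D\to C$ is a $\mathbf P^1$-bundle. It is even, since $s$ acts trivially on $D$. Taking even parts proves (b).

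**(c)** Define $\Psi:D^b_{\langle s\rangle}(T)\to D^b(Y)$ and $\Phi:D^b(Y)\to D^b_{\langle s\rangle}(T)$ by
$$\Psi(F)=q_*^+Lb^*F,\qquad \Phi(K)=Rb_*\big((q^*K)(D)\big).$$
The counits $q^*q_*^+\to\mathrm{id}$ and $Lb^*Rb_*\to\mathrm{id}$ give natural transformations
$$\alpha_F:\Phi\Psi F\to Rb_*\big((Lb^*F)(D)\big)\cong F,\qquad
\beta_K:\Psi\Phi K\to q_*^+\big((q^*K)(D)\big)\cong K,$$
where the identifications come from (4), (3) and the projection formula. We show that $\alpha$ and $\beta$ are isomorphisms.

Let $L$ be the odd part of $q_*\mathcal O_{\widetilde T}$. By (2) it is a line bundle, and $q^*L=\mathcal O_{\widetilde T}(-D)\otimes\varepsilon$. We first check four objects.

- For $F=\mathcal O_T$, the counit $q^*q_*^+\mathcal O\to\mathcal O$ is an isomorphism.
- For $F=\mathcal O_T\otimes\varepsilon$, the counit is the inclusion $\mathcal O(-D)\otimes\varepsilon\to\mathcal O\otimes\varepsilon$. Its twist by $D$ is $\gamma\otimes\varepsilon$, so $\alpha_F$ is an isomorphism by (4).
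- For $K=L$, we have $(q^*K)(D)=\mathcal O\otimes\varepsilon$, on which the counit $Lb^*Rb_*\to\mathrm{id}$ is an isomorphism.
- For $K=\mathcal O_Y$, the counit $Lb^*Rb_*\mathcal O(D)\to\mathcal O(D)$ is identified with $\gamma$ by (4). So $\beta_K$ is an isomorphism by (3).

The functors and transformations commute with restriction to the opens $U$ of part (a). So we may replace $T$ by $U$ and $Y$ by $b^{-1}(U)/\langle s\rangle$.

Now every equivariant coherent sheaf on $T$ is generated by even and odd sections. It is therefore a quotient of a finite sum of copies of $\mathcal O_T$ and $\mathcal O_T\otimes\varepsilon$.

On $Y$, the functions $u,v$ are sections of $L$, and their nonvanishing loci are the two affine charts. So they generate $L$, and $L$ is ample. The Koszul sequences
$$0\to L^{n-1}\to (L^{n})^{\oplus2}\to L^{n+1}\to0$$
show, starting from $\mathcal O_Y$ and $L$, that $\beta$ is an isomorphism on $L^n$ for all $n\in\mathbf Z$. By ampleness, every coherent sheaf on $Y$ is a quotient of a finite sum of these.

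Thus, on either side, every object has a bounded-above resolution by sheaves on which the relevant transformation is an isomorphism. The transformation is then an isomorphism on every brutal truncation of that resolution. Since $b$ has fibres of dimension at most one, $\Phi\Psi$ and $\Psi\Phi$ send $D^{\le n}$ into $D^{\le n+1}$. So any given cohomology sheaf can be computed from a sufficiently long truncation, and $\alpha$ and $\beta$ are isomorphisms. ∎

By (1) and Proposition 2(a), $X$ and $M$ are smooth projective threefolds.

## 3. The derived equivalence

Let $A$ be an abelian variety of dimension $n$, and let $P$ be the Poincaré bundle on $A\times\widehat A$. Mumford's computation [11, §13] says that $Rp_{A*}P\cong k(0)[-n]$, where $k(0)$ is the skyscraper sheaf at the origin.

On $A\times\widehat A\times A$, the bundle $p_{12}^*P\otimes p_{32}^*P^{-1}$ is the pullback of $P$ by $(a,\lambda,a')\mapsto(a-a',\lambda)$. So flat base change gives, as in Mukai's proof of [10, Thm. 2.2],
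$$Q:=Rp_{13*}\big(p_{12}^*P\otimes p_{32}^*P^{-1}\big)\cong\mathcal O_\Delta[-n]\quad\text{on }A\times A. \tag{5}$$
The same holds with $A$ and $\widehat A$ exchanged.

Take $A=E^2$, and identify $\widehat A$ with $E^2$ by the product polarization. The dual of the endomorphism given by an integer matrix $g$ is then given by the transpose $g^{\mathsf T}$. Hence
$$\big(g\times (g^{\mathsf T})^{-1}\big)^*P\cong P\qquad\text{for all } g\in\mathrm{GL}_2(\mathbf Z).$$
For each $g$ there is a unique such isomorphism that is the identity on the fibre at $(0,0)$. By uniqueness, these isomorphisms satisfy the cocycle condition.

Our two actions on $(x,y)$ are inverse transposes. So we may regard the two $G$-varieties of §1 as $A\times E$ and $\widehat A\times E$, and then $P$ is $G$-equivariant. Pull $P$ back to $A\times\widehat A\times E$, and let $p$ and $\hat p$ be the projections to $A\times E$ and $\widehat A\times E$. Define functors between $D^b_G(A\times E)$ and $D^b_G(\widehat A\times E)$ by
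$$\mathcal F(K)=R\hat p_*(p^*K\otimes P),\qquad \mathcal F'(K)=Rp_*(\hat p^*K\otimes P^{-1}).$$

By flat base change and the projection formula, $\mathcal F'\mathcal F$ is the integral transform over $E$ whose kernel is the pullback of the equivariant complex $Q$ to $A\times A\times E$. By (5), $Q$ has a single cohomology sheaf, and this is a line bundle on the diagonal. So $Q\cong\Delta_*N[-2]$ in $D^b_G(A\times A)$, for some equivariant line bundle $N$ on $A$.

Hence $\mathcal F'\mathcal F$ is tensor product with a shifted equivariant line bundle, which is an equivalence. By symmetry, so is $\mathcal F\mathcal F'$. Therefore $\mathcal F$ is an equivalence. (This argument does not require $|G|$ to be invertible in $k$.)

For either action, descent along the étale $\langle r\rangle$-torsor $E^3\to T$ identifies $G$-equivariant sheaves on $E^3$ with $\langle s\rangle$-equivariant sheaves on $T$. Together with Proposition 2(c), this gives
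$$D^b(X)\cong D^b_G(A\times E)\cong D^b_G(\widehat A\times E)\cong D^b(M).$$

## 4. The Hodge numbers

We treat both actions at once. Let $V=H^0(E^2,\Omega^1)=k\,dx\oplus k\,dy$, where $dx,dy,dz$ denote the pullbacks of a fixed nonzero invariant differential on $E$. Write $W\varepsilon$ for $W\otimes\varepsilon$, and set
$$a=\dim V^G,\qquad c=\dim (V\varepsilon)^G .$$

### Step 1: where the two actions differ

Since $r$ acts nontrivially on $V$, it fixes at most a line. In characteristic 3 it does fix a line:

$$
\begin{array}{ll}
\text{for } X: & r^*(dx-dy)=-2\,dx-dy=dx-dy;\\[3pt]
\text{for } M: & r^*(dx+dy)=dx-2\,dy=dx+dy.
\end{array}
$$

The first form is odd and the second is even. Therefore
$$(a,c)=(0,1)\ \text{ for } X,\qquad (a,c)=(1,0)\ \text{ for } M. \tag{6}$$
This is the only place where characteristic 3 is used.

### Step 2: reduction to representations

Let $B=E/\langle t\rangle$, and let $f:T\to B$ be induced by $z$. The base change of $f$ along the étale cover $E\to B$ is the projection $E^2\times E\to E$.

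For a representation $W$ of $G$, the equivariant bundle $W\otimes\mathcal O_E$ descends to an $\langle s\rangle$-equivariant bundle $\mathcal E(W)$ on $B$. We have
$$H^0(B,\mathcal E(W))^+=H^0(E,W\otimes\mathcal O_E)^G=W^G.$$
Since $G$ acts on $dz$ by $\varepsilon$, we have $\omega_B=\mathcal E(\varepsilon)$. By Serre duality on $B$, the space $H^1(B,\mathcal E(W))^+$ is dual to $(W^*\varepsilon)^G$. We record the two dimensions in the polynomial
$$e(W)=\dim W^G+\tau\dim(W^*\varepsilon)^G\in\mathbf Z[\tau].$$

Pullback on both $H^0(\Omega^1)$ and $H^1(\mathcal O)$ is additive in homomorphisms of abelian varieties. Since $G$ acts on $E^2$ by integer matrices, it follows that $H^1(E^2,\mathcal O)\cong V$ as representations. Hence $H^m(E^2,\mathcal O)\cong\Lambda^mV$. Also $\Omega^1_{E^3}=(V\oplus\varepsilon)\otimes\mathcal O$. Flat base change along $E\to B$ now gives
$$R^mf_*\Omega^i_T\cong\mathcal E\big(\Lambda^i(V\oplus\varepsilon)\otimes\Lambda^mV\big).$$
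The Leray spectral sequence of $f$ degenerates because $B$ is a curve. Taking even parts, we obtain
$$\sum_j\dim H^j(T,\Omega^i_T)^+\,\tau^j=\sum_{m=0}^2\tau^m\,e\big(\Lambda^i(V\oplus\varepsilon)\otimes\Lambda^mV\big). \tag{7}$$

### Step 3: evaluation

The determinants of $r$ and $s$ on $V$ are $1$ and $-1$. So $\Lambda^2V=\varepsilon$ and $V^*\cong V\varepsilon$. The values of $e$ that we need are

$$
\begin{array}{c|ccccc}
W & \mathbf 1 & \varepsilon & V & V\varepsilon & V\otimes V\\ \hline
e(W) & 1 & \tau & a(1+\tau) & c(1+\tau) & 1+\tau
\end{array}
$$

The first four follow from the definitions. For the last, note that
$$V\otimes V\cong\operatorname{End}(V)\varepsilon,\qquad (V\otimes V)^*\varepsilon\cong\operatorname{End}(V).$$
The commutant of the nonscalar $2\times2$ matrix $r$ is two-dimensional. It contains the nonzero elements $1$ and $r-r^{-1}$, which are respectively even and odd under conjugation by $s$. So $\operatorname{End}(V)^G$ and $(\operatorname{End}(V)\varepsilon)^G$ are both one-dimensional.

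For $i=0$, the right side of (7) is
$$e(\mathbf 1)+\tau\,e(V)+\tau^2e(\varepsilon)=1+a\tau+a\tau^2+\tau^3 .$$
For $i=1$, it is
$$
\begin{aligned}
&\big[e(V)+e(\varepsilon)\big]+\tau\big[e(V\otimes V)+e(V\varepsilon)\big]+\tau^2\big[e(V\varepsilon)+e(\mathbf 1)\big]\\
&\qquad=a+(2+a+c)\,\tau+(2+2c)\,\tau^2+c\,\tau^3 .
\end{aligned}
$$
By (1) we have $h^0(\mathcal O_C)=h^1(\mathcal O_C)=4$. So Proposition 2(b) gives
$$h^{0,\bullet}(Y)=(1,\ a,\ a,\ 1),\qquad h^{1,\bullet}(Y)=(a,\ 6+a+c,\ 6+2c,\ c). \tag{8}$$
Substituting (6), and using Serre duality $h^{i,j}=h^{3-i,3-j}$ for $i=2,3$, we find

$$
\begin{array}{c|cccc}
 & h^{0,\bullet} & h^{1,\bullet} & h^{2,\bullet} & h^{3,\bullet}\\ \hline
X & (1,0,0,1) & (0,7,8,1) & (1,8,7,0) & (1,0,0,1)\\
M & (1,1,1,1) & (1,7,6,0) & (0,6,7,1) & (1,1,1,1)
\end{array}
$$

These are the diamonds of Theorem 1.

Finally, the invariant form $dx\wedge dy\wedge dz$ trivializes $\omega_T$. By (2) and the canonical bundle formula for a blow-up,
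$$q^*\omega_Y\cong\omega_{\widetilde T}(-D)\cong b^*\omega_T\cong\mathcal O_{\widetilde T}.$$
Since $h^{3,0}(Y)=1$, the bundle $\omega_Y$ has a nonzero section. Its pullback is a nonzero constant, so the section vanishes nowhere and $\omega_Y\cong\mathcal O_Y$. This completes the proof of Theorem 1. ∎

**Remark.** Like the examples of [1], ours lift to characteristic zero. The explicit pair $(E,t)$ of §1 is defined over $\mathbf Z[1/46]$. Over this ring, the free quotient, the blow-up along a smooth centre and the quotient by $s$ all preserve flatness and commute with base change. In characteristic other than 2 and 3, the relation $1+r+r^2=0$ on $V$ forces $a=c=0$. Formula (8) then gives both threefolds $h^{0,\bullet}=(1,0,0,1)$ and $h^{1,\bullet}=(0,6,6,0)$, which is also the characteristic-zero diamond in [1].
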